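\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{para}{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cup products, finite-index subgroups, and real arrangements]
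{Cup products, finite-index subgroups of nilpotent quotients, and real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a space with finitely generated fundamental group $G$.
Matei and Suciu computed, under suitable hypotheses, the abelianizations
of the prime-index subgroups of $G/G_3$ from the cup products of $X$.
We extend their formula to all subgroups of finite index, and prove a
converse: these abelianizations determine the kernel of the rational
cup-product map. If $G/G_2$ and $G_2/G_3$ are torsion-free, they determine
$G/G_3$. We also classify the cohomology rings of $2$-arrangements of any
number of planes in $\R^4$. The ring, even modulo $4$, determines the linking
numbers up to relabeling, reorientation, and mirror image. Cohomology with
field coefficients does not.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{para}
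Let $X$ be a connected CW-complex with finitely generated fundamental group
$G$, and let $G=G_1\supset G_2\supset\cdots$ be the lower central series.
For a prime $p$, denote by $\nu_{p,d}(G/G_3)$ the number of normal subgroups
of index $p$ in $G/G_3$ whose abelianization has torsion subgroup of $p$-rank $d$.
Suppose $G$ has a finite presentation with relators in the commutator
subgroup, and $H_2(G)$ is torsion-free. The main theorem of Matei and Suciu
\cite[Theorem~4.19]{MS} then states that
\[
\nu_{p,d}(G/G_3)=\#(\PP_d\setminus\PP_{d+1}),
\]
where $\PP_d$ is the $d^{\text{th}}$ projectivized resonance variety mod $p$.
By computing these numbers, they classified the cohomology rings of
complements of at most $6$ transverse planes in $\R^4$
\cite[Theorem~6.8]{MS}. Three questions arise:
\begin{enumerate}
\item[(I)] What is the formula for subgroups of arbitrary finite index?
\item[(II)] Conversely, do the abelianizations of subgroups determine the cup products?
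\item[(III)] What is the cohomology classification for an arbitrary number of planes?
\end{enumerate}
We answer all three.
\end{para}

\begin{para}
The answer to (I), given in Section~\ref{sec:sub}, is elementary.
To a finite-index subgroup $B$ of $H=H_1(X)$ we attach a finite abelian
group $\ZZ(B)$, made of vanishing cup products. When $H=\Z^n$, the
finite-index subgroups $K$ of $G/G_3$, normal or not, fall into families
indexed by the pairs $(B,Y)$, with $Y$ a subgroup of $\ZZ(B)$.
The family $(B,Y)$ has $|Y|^n$ members, each satisfying
\[
[G/G_3:K]=[H:B]\cdot|Y|,\qquad H_1(K)\cong\Z^n\oplus\ZZ(B)/Y.
\]
Nothing is assumed about $H_2$, or about a presentation of $G$.
The case of prime index is the formula of Matei and Suciu.
\end{para}

\begin{para}
Our main result is the answer to (II). Let $K_B$ be the preimage of $B$
in $G/G_3$. In Section~\ref{sec:conv}, we prove that, for every $X$,
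\[
\text{the function } B\mapsto H_1(K_B)\ \text{ determines }\
\ker\big(\Ex^2H^1(X,\Q)\to H^2(X,\Q)\big).
\]
Here $H_1(K_B)$ is known only as an abstract abelian group. If $G/G_2$
and $G_2/G_3$ are torsion-free, this function determines the group $G/G_3$.
For the spaces studied in \cite{MS}, it is therefore a complete invariant of
the truncated cohomology ring $H^{\le2}(X)$.

Examples show that the result is sharp in three respects. The integral
statement fails if $G_2/G_3$ has torsion. It fails if one only counts
subgroups according to index and abelianization. It also fails if one
bounds the number of generators of $H/B$.
\end{para}

\begin{para}
Sections~\ref{sec:graphs} and \ref{sec:real} deal with (III). Let $X$ and $X'$
be the complements of two arrangements of $n$ transverse planes in $\R^4$,
with linking matrices $L$ and $L'$. We show that, for every $n$,
\[
H^*(X)\cong H^*(X')\iff H^*(X,\Z/4)\cong H^*(X',\Z/4)\iff L'=\pm PLP^{\top}
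\]
for some signed permutation matrix $P$. For these spaces, the finitely many
subgroups $K_B$ with $B\supset4H$ already give a complete invariant.
It follows that a horizontal arrangement is determined by its cohomology
ring, up to rigid isotopy and mirror image.

Subgroups of prime index cannot yield this classification. For each
$n\ge9$, we construct two arrangements of $n$ planes whose cohomology rings
are isomorphic over every field, but not over $\Z$. They have the same
resonance varieties in all characteristics, and the same numbers
$\nu_{p,d}(G/G_3)$.
\end{para}

\begin{para}
The work that followed \cite{MS} has largely concerned subgroups of $G$
itself. Their homology is related to characteristic varieties in
\cite{MShall}, to Milnor invariants in \cite{HMM}, and to cup products and
Massey products in \cite{PS,LMW}. We know of no earlier converse of the kind
asked for in (II).

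As for (III), Ziegler \cite{Zi} computed the cohomology ring from the
linking numbers, and found two different rings for $n=4$. The classification
for $n\le6$ in \cite{MS} is, to our knowledge, the best previous result.
The difficulty is that a ring isomorphism need not respect the basis
of meridians. We get around it by means of the decomposition theory of graphs,
which goes back to Gallai \cite{Ga} and Cunningham \cite{Cu}.
\end{para}

\section{Cup products and finite-index subgroups}
\label{sec:sub}

In this section, we describe the finite-index subgroups of a second
nilpotent quotient, and their abelianizations, in cohomological terms.

\subsection{The commutator map}
\label{subsec:comm}
Throughout, $X$ is a connected CW-complex and $G=\pi_1(X)$ is finitely
generated. Put
\[
\Gamma=G/G_3,\qquad H=G/G_2,\qquad C=G_2/G_3.
\]
Objects attached to a second space $X'$ carry a prime. We write $M_\K$ for
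the extension of scalars of $M$ to a ring $\K$, and $\Z_p$ for the
$p$-adic integers. Isomorphisms of cohomology rings are graded.

Let $\alpha:X\to K(H,1)$ classify the abelianization. Since
$H_2(X)\to H_2(G)$ is onto, the five-term sequence \cite{St} gives an
exact sequence
\begin{equation}
\label{eq:five}
H_2(X)\xrightarrow{\ \alpha_*\ }\Ex^2H\xrightarrow{\ \chi\ }C\to0,
\qquad \chi(x\wedge y)=[x,y].
\end{equation}
Set $R=\ker\chi$. Given a commutative ring $\K$ and classes
$a,b\in H^1(X,\K)$, let $a\wedge b$ be the form
$x\wedge y\mapsto a(x)b(y)-a(y)b(x)$. By naturality of cup products,
\begin{equation}
\label{eq:cup}
\langle a\cup b,z\rangle=(a\wedge b)(\alpha_*z),\qquad z\in H_2(X).
\end{equation}
In particular, the kernel of the cup-product map
$\Ex^2H^1(X,\Q)\to H^2(X,\Q)$ is the annihilator of $R_\Q$.

A central extension of $\Z^n$ is classified by its commutator map. Hence,
if $H$ is torsion-free, an isomorphism $H\to H'$ is induced by an isomorphism
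$\Gamma\to\Gamma'$ precisely when it carries $R$ onto $R'$. Every subgroup
$R\subset\Ex^2\Z^n$ occurs: divide the free nilpotent group of class $2$ by $R$.

The spaces studied in \cite{MS}, among them all complements of complex
hyperplane arrangements, satisfy the following condition:
\begin{enumerate}
\item[$(*)$] The groups $H_1(X)$ and $H_2(X)$ are free abelian of finite rank,
and the cup-product map $\Ex^2H^1(X)\to H^2(X)$ is onto.
\end{enumerate}
In that case $\alpha_*$ is a split injection, $C$ is torsion-free, and
$H^2(X,\K)$ is the quotient of $\Ex^2H^1(X,\K)$ by the annihilator of $R_\K$.
So, for two such spaces, the $\K$-algebras $H^{\le2}(X,\K)$ and
$H^{\le2}(X',\K)$ are isomorphic if and only if some isomorphism
$H_\K\to H'_\K$ carries $R_\K$ onto $R'_\K$. For $\K=\Z$, compare
\cite[Theorem~1.15]{MS}.

\subsection{Resonance groups}
Write $M^\vee=\Hom(M,\Q/\Z)$. The transpose of $\alpha_*$ is a map
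\[
\mu:(\Ex^2H)^\vee\to H_2(X)^\vee=H^2(X,\Q/\Z),
\]
with kernel $C^\vee$. Identify $\Z/N$ with $\frac1N\Z/\Z$. Decomposing $H$
into cyclic groups, we see that $(\Ex^2H)^\vee$ is generated by the forms
$a\wedge b$, with $a,b\in H^1(X,\Z/N)$ and $N\ge1$. By \eqref{eq:cup},
$\mu(a\wedge b)$ is the image of $a\cup b$. Thus $\mu$ assembles the cup
products with all finite cyclic coefficients.

For subgroups $A,B\subset H$, let $A\wedge B\subset\Ex^2H$ be the subgroup
generated by the elements $x\wedge y$ with $x\in A$ and $y\in B$.

\begin{definition}
The \emph{resonance group} of a finite-index subgroup $B\subset H$ is
\[
\ZZ(B)=\{\omega\in(\Ex^2H)^\vee\mid \omega(B\wedge B)=0\text{ and }\mu(\omega)=0\}.
\]
It is the dual of the finite group
\[
T(B)=\Ex^2H/(R+B\wedge B)=C/\chi(B\wedge B).
\]
\end{definition}

The \emph{type} of a finite-index subgroup $K\subset\Gamma$ is the pair
$(B,Y)$, where $B$ is the image of $K$ in $H$, and $Y\subset C^\vee$ is the
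annihilator of $K\cap C$.

\begin{thm}
\label{thm:sub}
Let $K\subset\Gamma$ be a finite-index subgroup of type $(B,Y)$.
\begin{enumerate}
\item[(a)] We have $Y\subset\ZZ(B)$ and $[\Gamma:K]=[H:B]\cdot|Y|$. There is
an exact sequence
\[
0\to(\ZZ(B)/Y)^\vee\to H_1(K)\to B\to0.
\]
\item[(b)] $K$ is normal if and only if all forms in $Y$ vanish on $H\wedge B$.
\item[(c)] Suppose $H=\Z^n$. Then $H_1(K)\cong\Z^n\oplus\ZZ(B)/Y$. Moreover,
for every finite-index $B\subset H$ and every subgroup $Y\subset\ZZ(B)$,
there are exactly $|Y|^n$ subgroups of type $(B,Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D=K\cap C$. As $C$ is central, $[K,K]=\chi(B\wedge B)$. So $D/[K,K]$ is
a subgroup of $T(B)$, and its annihilator in $\ZZ(B)$ is $Y$. Hence
$[C:D]=|Y|$, and $D/[K,K]$ is dual to $\ZZ(B)/Y$. Since $K/D=B$, this proves (a).

The subgroup $K$ is normal if and only if $[\Gamma,K]=\chi(H\wedge B)$ lies
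in $D$. This is (b).

If $H=\Z^n$, the sequence in (a) splits. Given $(B,Y)$, let $D\subset C$ be
the annihilator of $Y$, and let $K_B$ be the preimage of $B$ in $\Gamma$.
Then $K_B/D$ is an abelian extension of $B\cong\Z^n$ by $C/D$. Subgroups of
type $(B,Y)$ correspond to complements of $C/D$ in $K_B/D$. There are
$|\Hom(B,C/D)|=|Y|^n$ of those.
\end{proof}

Counting complements in this way is a standard device in subgroup growth,
see \cite{GSS}. The subgroup $K_B$ has type $(B,0)$, and so we have an exact
sequence
\begin{equation}
\label{eq:KB}
0\to T(B)\to H_1(K_B)\to B\to0.
\end{equation}

\subsection{The $\nu$-invariants of arbitrary index}
For a finite abelian group $A$, let $\nu_{N,A}(\Gamma)$ be the number of
subgroups $K\subset\Gamma$ of index $N$ with $\Tors H_1(K)\cong A$.

\begin{cor}
\label{cor:count}
Suppose $H=\Z^n$.
\begin{enumerate}
\item[(a)] We have $\nu_{N,A}(\Gamma)=\sum|Y|^n$, where the sum is over the
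pairs $(B,Y)$ with $[H:B]\cdot|Y|=N$ and $\ZZ(B)/Y\cong A$.
\item[(b)] If $K$ is the kernel of an epimorphism $\lambda:\Gamma\to\Z/N$, then
\[
H_1(K)\cong\Z^n\oplus
\{v\in H^1(X,\Z/N)\mid\lambda\cup v=0\}/\langle\lambda\rangle.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. In (b), we have $K=K_B$, where
$B=\ker(\lambda:H\to\Z/N)$. Pick $x\in H$ with $\lambda(x)=1$, so that
$H=\Z x+B$. Let $\omega$ be a form vanishing on $B\wedge B$, and put
$v=\omega(x\wedge\cdot\,)$. Since $Nx\in B$, we have $Nv=0$. The forms
$\omega$ and $\lambda\wedge v$ agree on $x\wedge B$ and on $B\wedge B$, and
so they are equal. Conversely, every form $\lambda\wedge v$ vanishes on
$B\wedge B$. It is zero precisely when $v(B)=0$, that is, when
$v\in\langle\lambda\rangle$.

Finally, $H$ is free, so $H^2(X,\Z/N)=\Hom(H_2(X),\Z/N)$ injects into
$H^2(X,\Q/\Z)$. Thus $\mu(\lambda\wedge v)=0$ if and only if $\lambda\cup v=0$.
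\end{proof}

A subgroup of prime index $p$ in the nilpotent group $\Gamma$ is normal.
It is the kernel of a non-zero $\lambda\in H^1(X,\Z/p)$, unique up to a scalar.
By definition, $[\lambda]\in\PP_d$ when the kernel of multiplication by
$\lambda$ on $H^1(X,\Z/p)$ has dimension at least $d+1$. So the case $N=p$
of (b) gives \cite[Theorem~4.19]{MS}.

\section{Recovering the cup products}
\label{sec:conv}

In this section, we reverse the correspondence. We first prove a rigidity
statement for subspaces of an exterior square, over a ring of functions of
one variable $t$. We then pass to groups by specializing $t$ to a prime.

\subsection{Indistinguishable subspaces}
Let $k=\overline{\Q}$, and let $\OO=k[t]_{(t)}$ be the discrete valuation ring
of rational functions regular at $0$. Let $V$ be a finite-dimensional
$k$-vector space. For a subspace $R\subset\Ex^2V$ and an $\OO$-submodule
$B\subset V_\OO$, put
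\[
T_R(B)=\Ex^2V_\OO/(R_\OO+B\wedge B).
\]
We call $R$ and $R'$ \emph{indistinguishable}, and write $R\sim R'$, if
$T_R(B)\cong T_{R'}(B)$ for all $B$.

It suffices to check this for $B$ of full rank. Indeed, $T_R(B)$ and
$T_R(B+t^NV_\OO)$ agree modulo $t^N$, and a finitely generated $\OO$-module
is determined by its reductions modulo the powers of $t$.

\begin{lem}
\label{lem:subquot}
Suppose $R\sim R'$.
\begin{enumerate}
\item[(a)] For each subspace $P\subset V$, the subspaces $R\cap\Ex^2P$ and
$R'\cap\Ex^2P$ of $\Ex^2P$ are indistinguishable.
\item[(b)] For each non-zero $v\in V$, the images $\bar R$ and $\bar R'$ of
$R$ and $R'$ in $\Ex^2(V/kv)$ are indistinguishable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi:\Ex^2V\to C=\Ex^2V/R$ be the projection.

(a) Choose a complement to $\chi(\Ex^2P)$ in $C$. For $B\subset P_\OO$, we obtain
\[
T_R(B)\cong T_{R\cap\wedge^2P}(B)\oplus T_R(P_\OO),
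\]
and likewise for $R'$. Now cancel the isomorphic summands $T_R(P_\OO)$ and
$T_{R'}(P_\OO)$.

(b) Write $V=kv\oplus W$. Put $C_1=\chi(v\wedge W)$, and choose a splitting
$C=C_1\oplus\bar C$. The $\bar C$-component of $\chi$ is a surjection
$\bar\chi:\Ex^2W\to\bar C$ with kernel $\bar R$. Let $B\subset W_\OO$ have
full rank, and choose $N$ with $t^NW_\OO\subset B$. For
$\tilde B=\OO v\oplus t^NB$, we have
\[
\chi(\tilde B\wedge\tilde B)=t^N\chi(v\wedge B)+t^{2N}\chi(B\wedge B).
\]
The first term lies between $t^{2N}(C_1)_\OO$ and $(C_1)_\OO$. Therefore
\[
T_R(\tilde B)\cong M\oplus\bar C_\OO/t^{2N}\bar\chi(B\wedge B),
\qquad\text{where } t^{2N}M=0.
\]
It follows that $T_{\bar R}(B)\cong t^{2N}T_R(\tilde B)$. The same holds for
$R'$, with the same $N$ and $\tilde B$.
\end{proof}

\subsection{Non-degenerate bivectors}
An element of $\Ex^2V$ is \emph{degenerate} if it is so as a form on $V^*$;
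equivalently, if it lies in $\Ex^2P$ for some hyperplane $P\subset V$.
If $\dim V$ is odd, all elements are degenerate. If $\dim V$ is even,
the degenerate ones are the zeros of the Pfaffian.

The following bound is known, see de Seguins Pazzis \cite{dSP}. We include
a short proof over $k$, by the fixed-point method of \cite{DKK}.

\begin{lem}
\label{lem:affine}
If $\dim V=2d$, an affine subspace of $\Ex^2V$ with no degenerate element
has dimension at most $d(d-1)$.
\end{lem}

\begin{proof}
Write the subspace as $\omega+U$, with $\omega=\sum_{i=1}^d x_i\wedge y_i$ in
a suitable basis, and normalize the Pfaffian by $\Pf(\omega)=1$. A polynomial
over $k$ without zeros is constant, so $\Pf=1$ on $\omega+U$. The subspaces
$U$ of a given dimension with this property form a closed subset of the
Grassmannian. It is stable under the torus acting by $x_i\mapsto s_ix_i$,
$y_i\mapsto s_i^{-1}y_i$. By Borel's fixed point theorem, we may assume that
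$U$ is spanned by weight vectors.

A vector of weight zero has the form $u=\sum c_i\,x_i\wedge y_i$, and
$\Pf(\omega+su)=\prod(1+sc_i)$. So $U$ contains no such vector except $0$.
The other weight spaces are lines. Their generators fall into the $d(d-1)$ pairs
\[
\{x_i\wedge x_j,\ y_i\wedge y_j\},\qquad\{x_i\wedge y_j,\ y_i\wedge x_j\}\qquad(i<j).
\]
For each pair $\{u,u'\}$ we have $\Pf(\omega+su+s'u')=1\pm ss'$. So $U$
contains at most one member of each pair.
\end{proof}

\begin{prop}
\label{prop:rigid}
If $R\sim R'$, then $R=R'$.
\end{prop}

\begin{proof}
We use induction on $n=\dim V$. Taking $B=0$, we see that $R$ and $R'$ have
the same dimension $r$. Suppose $R\ne R'$. Then neither contains the other,
and $n\ge3$.

By Lemma~\ref{lem:subquot}(a) and induction, $R$ and $R'$ have the same
degenerate elements. So the non-empty set $R\setminus R'$ consists of
non-degenerate elements, and $n=2d$ with $d\ge2$. This set contains an
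affine space of dimension $r-1$, namely, a non-zero level set of a non-zero
functional on $R$ that vanishes on $R\cap R'$.

Next, consider the annihilators $I,I'\subset\Ex^2V^*$ of $R$ and $R'$.
A degenerate form in $I$ descends to some quotient $V/kv$, and there it
annihilates $\bar R$. By Lemma~\ref{lem:subquot}(b) and induction,
$\bar R=\bar R'$, so the form lies in $I'$. Thus $I\setminus I'$ also consists
of non-degenerate elements. It contains an affine space of dimension
$\binom n2-r-1$. Applying Lemma~\ref{lem:affine} to $V$ and to $V^*$, we get
\[
r-1\le d(d-1),\qquad d(2d-1)-r-1\le d(d-1).
\]
The sum of these inequalities reads $d\le2$. Hence $n=4$ and $r=3$.

In this remaining case, the Pfaffian is a non-degenerate quadratic form $q$ on
$\Ex^2V$, whose zeros are the decomposable bivectors. Let
$b(x,y)=q(x+y)-q(x)-q(y)$. Choose $\omega\in R\setminus R'$, and a non-zero
$x_0\in R$ with $q(x_0)=0$. Then $x_0\in R'$, so $q(\omega+sx_0)\ne0$ for all
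$s\in k$. Hence $q(\omega)\neq0$ and $b(\omega,x_0)=0$. Choose a decomposable
$y$ with $b(x_0,y)=-q(\omega)$, and set
\[
x=x_0+t\omega+c\,t^2y,\qquad\text{where }\
c=\frac{q(\omega)}{q(\omega)-t\,b(\omega,y)}\in\OO.
\]
Then $q(x)=t^2q(\omega)-c\,t^2q(\omega)+c\,t^3b(\omega,y)=0$. So $x$ is
decomposable over $k(t)$. Let $B$ be the intersection of the corresponding
plane with $V_\OO$. Since $x$ is not divisible by $t$, we have
$B\wedge B=\OO x$.

Modulo $t^2$, the element $x$ lies in $R_\OO$, but not in $R'_\OO$.
Hence the reduction of $T_R(B)$ modulo $t^2$ is $(\OO/t^2)^3$, while that
of $T_{R'}(B)$ has smaller length. This contradicts $R\sim R'$.
\end{proof}

\subsection{The converse theorem}
We return to the notation of Section~\ref{sec:sub}.

\begin{thm}
\label{thm:converse}
Let $X$ and $X'$ be connected CW-complexes with finitely generated fundamental
groups. Let $\phi:H\to H'$ be an isomorphism such that
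\begin{equation}
\label{eq:match}
H_1(K_B)\cong H_1(K'_{\phi(B)})\quad\text{for all }B\subset H\text{ of finite index.}
\end{equation}
\begin{enumerate}
\item[(a)] The map $\phi$ carries $R_\Q$ onto $R'_\Q$. Equivalently, its
transpose identifies the kernels of the rational cup-product maps of $X'$ and $X$.
\item[(b)] If $G/G_2$ and $G_2/G_3$ are torsion-free, then $\phi$ is induced
by an isomorphism $G/G_3\to G'/G'_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify $H$ with $H'$ by means of $\phi$, and set $V=H_k$. By
Proposition~\ref{prop:rigid}, part (a) will follow if $R_k\sim R'_k$.

Choose bases of $H$, $C$, and $C'$ modulo torsion. Let $M$ and $M'$ be the
resulting integer matrices of $\chi$ and $\chi'$. A full-rank submodule
$B\subset V_\OO$ is spanned by the columns of a square matrix $g(t)$ over
$k[t]$, with $\det g\ne0$. The modules $T_{R_k}(B)$ and $T_{R'_k}(B)$ are the
cokernels, over $\OO$, of the matrices
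\[
S(t)=M\cdot\Ex^2g(t),\qquad S'(t)=M'\cdot\Ex^2g(t).
\]

The coefficients of $g$ lie in a number field, and this field embeds in $\Q_p$
for infinitely many primes $p$. Choose such an embedding, with $p$ so large that:
\begin{enumerate}
\item[(i)] $H$, $C$, and $C'$ have no $p$-torsion;
\item[(ii)] all non-zero coefficients of all minors of $g$, $S$, and $S'$ are
$p$-adic units.
\end{enumerate}
For each of these minors $f$, the $p$-adic valuation of $f(p)$ equals the
order of $f$ at $t=0$. Therefore, the elementary divisors of $S(t)$ over $\OO$
have the same exponents as those of $S(p)$ over $\Z_p$, and likewise for $S'$.

The columns of $g(p)$ span a finite-index submodule of $H\otimes\Z_p$. Let
$B_p$ be its preimage in $H$. By (i), the cokernel of $S(p)$ is
$T(B_p)\otimes\Z_p$. By (i) and \eqref{eq:KB}, this is the $p$-primary torsion of
$H_1(K_{B_p})$. The same applies to $S'(p)$. By \eqref{eq:match}, the matrices
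$S(p)$ and $S'(p)$ have isomorphic cokernels. Hence so do $S(t)$ and $S'(t)$,
which proves (a).

Now suppose $H$ and $C$ are torsion-free. We have
$\Tors H_1(K_{NH})=C/N^2C$ for all $N\ge1$, and likewise for $C'$. Thus
$C'\cong C$. So $R$ and $R'$ are direct summands of $\Ex^2H$ with the same
rational span. They are equal, and (b) follows from \ref{subsec:comm}.
\end{proof}

An isomorphism $\Gamma\to\Gamma'$ obviously induces a map $\phi$ satisfying
\eqref{eq:match}. In view of \ref{subsec:comm}, we obtain:

\begin{cor}
For spaces satisfying $(*)$, the rings $H^{\le2}(X)$ and $H^{\le2}(X')$ are
isomorphic if and only if some isomorphism $\phi:H_1(X)\to H_1(X')$ satisfies
\eqref{eq:match}.
\end{cor}

\subsection{Examples}
The next three examples mark the limits of Theorem~\ref{thm:converse}.
In each, $H=\Z^n$, and we specify the group $\Gamma$ by giving $\chi$ or $R$.

\begin{example}
Let $\chi:\Ex^2\Z^{2d}\to\Z$ be a unimodular symplectic form. If $p$ divides
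$|T(B)|$, then the image of $B$ in $H/pH$ is isotropic, and so $H/B$ needs at
least $d$ generators. Hence the subgroups $K_B$ for which $H/B$ has fewer than
$d$ generators cannot tell this Heisenberg group from $\Z^{2d}$.
\end{example}

\begin{example}
Let $n=8$. Let $R$ be the preimage of the plane $U\subset\Ex^2\F_2^8$ spanned by
$\sum_{i=1}^4x_i\wedge y_i$ and $\sum_{i,j}a_{ij}\,x_i\wedge y_j$, where
$(a_{ij})$ is the companion matrix of either $s^4+s+1$ or $(s^2+s+1)^2$.
In both cases, the three non-zero elements of $U$ are non-degenerate. If the image
of $B$ in $H/2H$ has dimension $e$, it follows that
$T(B)=(\Z/2)^{26-\binom e2}$ for $e<8$, and $T(B)=0$ for $e=8$. So
\eqref{eq:match} holds, with $\phi$ the identity. But the Pfaffians of the
two planes, as binary quartic forms, factor differently. Thus the two groups
are not isomorphic, and (b) needs the hypothesis on $G_2/G_3$.
\end{example}

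\begin{example}
Let $n=4$. For $a=1,2$, let $\Gamma_a$ be defined by the surjection
$\chi:\Ex^2H\to\Z^2$ with components
\[
\omega_a=e_1\wedge e_2+a\,e_3\wedge e_4,\qquad\eta=e_1\wedge e_3+5\,e_3\wedge e_4.
\]
Over $\Z[\frac12]$, rescaling $e_2$ takes the span of $\omega_1,\eta$ to that
of $\omega_2,\eta$. Over $\Z[\frac15]$, the span has basis
$e_1\wedge(e_2-\frac a5e_3)$, $e_3\wedge(5e_4-e_1)$, so again it is independent
of $a$, up to a change of basis. The two pairs $(H,R)$ are therefore isomorphic
over every $\Z_p$. By Corollary~\ref{cor:count},
$\nu_{N,A}(\Gamma_1)=\nu_{N,A}(\Gamma_2)$ for all $N$ and $A$.

On the other hand, $\Pf(x\omega_a+y\eta)=x(ax+5y)$ takes the value $1$ on $\Z^2$
when $a=1$, and neither of the values $\pm1$ when $a=2$. So
$\Gamma_1\not\cong\Gamma_2$, and counting subgroups is not enough.
This is an instance of a phenomenon found by Grunewald and Scharlau \cite{GS}.
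\end{example}

\section{Switching classes of graphs}
\label{sec:graphs}

This section contains the combinatorial part of the classification. We encode
a graph by a linear map over $\F_2$. We then recover the graph from that map,
up to switching and complementation, without knowing which vectors were the vertices.

\subsection{Frames}
Let $V$ be a vector space of dimension $n-1\ge2$ over $\F_2$. A \emph{frame} is
a set $F$ of $n$ vectors that span $V$ and have sum zero. This is then the only
linear relation among them. For $S\subset F$, write $[S]=\sum_{x\in S}x$.
A \emph{cut} is a partition of $F$ into two non-empty sets, its \emph{sides}.
The rule $\{S,F\setminus S\}\mapsto[S]$ is a bijection from cuts to non-zero vectors.

Let $E$ be a simple graph with vertex set $F$ and adjacency matrix $(E_{xy})$.
For $x\in F$, put
\[
g_E(x)=\sum_{y\in F}E_{xy}\,y,\qquad\delta_E(x)=x\wedge g_E(x).
\]
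The elements $\delta_E(x)$ add up to zero, so they define a linear map
$\delta_E:V\to\Ex^2V$. Explicitly,
\begin{equation}
\label{eq:cut}
\delta_E([S])=\sum_{x\in S,\ y\notin S}E_{xy}\,x\wedge y.
\end{equation}

To \emph{switch} $E$ by a vector $u=[U]$ is to interchange edges and non-edges
between $U$ and $F\setminus U$. This adds $u$ to each $g_E(x)$, and it adds
$v\wedge u$ to each $\delta_E(v)$. Each vertex is isolated in exactly one
switching of $E$. Passing to the complementary graph adds $x$ to $g_E(x)$,
and leaves $\delta_E$ unchanged.

A cut is a \emph{split} of $E$ if some switching of $E$ has no edges across it.
Every cut with a one-element side is a split.

\begin{lem}
\label{lem:cut}
Let $v=[S]$ be non-zero.
\begin{enumerate}
\item[(a)] $\delta_E(v)=0$ if and only if $E_{xy}$ is constant on
$S\times(F\setminus S)$. In particular, $\delta_E=0$ if and only if $E$ is
edgeless or complete.
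\item[(b)] The cut $\{S,F\setminus S\}$ is a split if and only if
$\delta_E(v)\in v\wedge V$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\Ex^2\F_2^F\to\Ex^2V$ consists of the products of the all-ones
vector with vectors $u\in\F_2^F$. So a sum $\sum c_{xy}\,x\wedge y$ over
unordered pairs vanishes in $\Ex^2V$ precisely when $c_{xy}=u_x+u_y$ for some
$u$. For the sum \eqref{eq:cut}, such a $u$ must be constant on each side of
the cut. This proves the first assertion of (a). If $\delta_E=0$, then each
vertex is adjacent to all or to none of the others, whence the second.

The condition in (b) says that $\delta(v)$ vanishes for some switching of $E$.
By (a), this means that some switching is constant across the cut. After a
further switching by $v$, if needed, the constant is $0$.
\end{proof}

\subsection{Decomposition}
The next lemma is a form of Gallai's decomposition theorem \cite{Ga}.

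\begin{lem}
\label{lem:gallai}
At least one of the following holds:
\begin{enumerate}
\item[(i)] Some switching of $E$ is edgeless or complete.
\item[(ii)] Every split has a one-element side.
\item[(iii)] There is a split $\{F_1,F_2\}$ with $|F_1|,|F_2|\ge2$, such that
every split has a side contained in $F_1$ or in $F_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Switch $E$ so that a vertex $z$ is isolated, and let $\Delta=E-z$.
A \emph{module} of $\Delta$ is a non-empty set $M$ of vertices such that
every vertex outside $M$ is adjacent to all of $M$, or to none of it.
A cut with side $M\not\ni z$ is a split when, for some $u\in\F_2^F$, we have
$E_{xy}=u_x+u_y$ for all $x\in M$ and $y\notin M$. Taking $y=z$ shows that $u$
must be constant on $M$. So the cut is a split if and only if $M$ is a module.

Suppose (i) and (ii) fail. Then $\Delta$ is neither edgeless nor complete,
and it has a proper module with at least two vertices. Say that $M$ and $M'$
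\emph{overlap} if they meet and neither contains the other. It is enough to
find a proper module $M$, with $|M|\ge2$, that overlaps no module. For then
(iii) holds with $F_1=M$.

If $\Delta$ is disconnected, let $M$ be a component with at least two vertices.
Suppose a module $M'$ overlaps $M$. There is an edge from $M\setminus M'$ to
$M\cap M'$, hence also one from $M\setminus M'$ to $M'\setminus M$, which is
absurd. The same argument applies if the complement of $\Delta$ is disconnected.

Otherwise, let $M$ be a maximal proper module with $|M|\ge2$. If a module $M'$
overlaps $M$, then $M\cup M'$ is a module, and so it contains all the vertices
of $\Delta$. Fix $x\in M\setminus M'$. For $a\in M$ and $b\in M'\setminus M$,
we have $E_{ab}=E_{xb}$, and this does not depend on $b$. So $\Delta$ or its
complement is disconnected, a contradiction.
\end{proof}

\subsection{Reconstruction}
In the next statement, the assertions about $F\cap F'$ are included for the
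sake of the induction.

\begin{prop}
\label{prop:graphs}
Let $E$ and $E'$ be graphs on frames $F$ and $F'$ of $V$, with
$\delta_E=\delta_{E'}$. After replacing $E'$ by its complement if necessary,
the following hold:
\begin{enumerate}
\item[(a)] Some bijection $F\to F'$, equal to the identity on $F\cap F'$,
carries $E$ to a switching of $E'$.
\item[(b)] $g_E=g_{E'}$ on $F\cap F'$.
\end{enumerate}
\end{prop}

\begin{proof}
Neither the hypothesis nor the conclusion is affected if we complement either
graph, or if we switch both by the same vector. By Lemma~\ref{lem:cut}(b), each
element of $F'$ corresponds to a split of $E$. We argue by induction on $n$,
following the cases of Lemma~\ref{lem:gallai}. Case (iii) does not occur for $n=3$.

(i) We may assume $E$ is edgeless. Then $\delta_{E'}=0$, so we may assume
$E'$ is edgeless, too. Now $g_E$ and $g_{E'}$ vanish, and any bijection fixing
$F\cap F'$ will do.

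(ii) Here $F'=F$. The graph $E+E'$ has $\delta_{E+E'}=0$. By
Lemma~\ref{lem:cut}(a), $E'$ is either $E$ or its complement.

(iii) Let $v=[F_1]=[F_2]$, and let $V_j$ be the span of $F_j$. Then $V_j$ is a
proper subspace of dimension $|F_j|$, and $V_1\cap V_2=\{0,v\}$. Moreover,
$F'\subset V_1\cup V_2$. Put $F'_1=F'\setminus V_2$ and $F'_2=F'\setminus V_1$.
These sets are disjoint, and they are non-empty because $F'$ spans $V$.
The only other possible element of $F'$ is $v$.

The vector $[F'_1]=[F'\setminus F'_1]$ is non-zero and lies in $V_1\cap V_2$,
so it equals $v$. If $v$ were in $F'$, then $F'_1\cup\{v\}$ would be a proper
subset of $F'$ with sum zero. Thus $F'=F'_1\sqcup F'_2$. Each $F'_j$ is an
independent subset of $V_j$, and $\dim V_1+\dim V_2=n$. So $F'_j$ is a basis
of $V_j$. We conclude that $F_j\cup\{v\}$ and $F'_j\cup\{v\}$ are frames
of $V_j$.

Switch both graphs by the same vector, so that $E$ has no edges between $F_1$
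and $F_2$. Then $\delta_{E'}(v)=\delta_E(v)=0$. By Lemma~\ref{lem:cut}(a), after
complementing $E'$ if necessary, $E'$ has no edges between $F'_1$ and $F'_2$.
Let $E_j$ be the graph induced by $E$ on $F_j$, with $v$ added as an isolated
vertex. Define $E'_j$ in the same way. Then $g_{E_j}=g_E$ on $F_j$, and
$g_{E'_j}=g_{E'}$ on $F'_j$. Hence $\delta_{E_j}$ and $\delta_{E'_j}$ both
equal the restriction of $\delta_E$ to $V_j$.

By induction, (a) and (b) hold for $E_j$ and either $E'_j$ or its complement.
The complement is ruled out by (b): it has $g(v)=v$, whereas $g_{E_j}(v)=0$.
So there is a bijection, fixing $v$ and each element of $F_j\cap F'_j$, that
carries $E_j$ to a switching of $E'_j$. Since $v$ is isolated in both graphs,
that switching is $E'_j$ itself. The two bijections combine to an isomorphism
$E\to E'$. As $F\cap F'$ is the union of the sets $F_j\cap F'_j$, both (a) and
(b) follow.
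\end{proof}

\section{Real arrangements}
\label{sec:real}

We now classify the cohomology rings of $2$-arrangements in $\R^4$, and show
that field coefficients are not enough for the purpose.

\subsection{Linking numbers}
A \emph{$2$-arrangement} $\A$ is a set of $n$ pairwise transverse
two-dimensional linear subspaces of $\R^4$. Its complement is homotopy
equivalent to the complement of a link of $n$ great circles in $S^3$, with
all linking numbers equal to $\pm1$.

More generally, let $X$ be the complement of any oriented link in $S^3$ with
linking numbers $l_{ij}=\pm1$ for $i\ne j$. Put $l_{ii}=0$, and call
$L=(l_{ij})$ the \emph{linking matrix}. Relabeling and reorienting the components
replaces $L$ by $PLP^\top$, with $P$ a signed permutation matrix. Passing to the
mirror image replaces $L$ by $-L$.

The meridians $m_1,\dots,m_n$ form a basis of $H$. The group $H_2(X)=\Z^{n-1}$
is generated by the boundary tori, whose sum is zero. Hence $R$ is generated by
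the elements
\begin{equation}
\label{eq:ri}
r_i=m_i\wedge\ell_i,\qquad\text{where }\ \ell_i=\sum_jl_{ij}m_j.
\end{equation}
For $i,j<n$, the coefficient of $m_j\wedge m_n$ in $r_i$ is $\pm1$ if $i=j$,
and $0$ otherwise. So $\alpha_*$ is a split injection, $X$ satisfies $(*)$,
and $C$ is free of rank $\binom{n-1}2$. The cohomology of $X$ vanishes above
degree $2$.

\begin{thm}
\label{thm:class}
Let $X$ and $X'$ be the complements of two $2$-arrangements of $n$ planes in
$\R^4$ or, more generally, of two $n$-component links with all linking numbers
$\pm1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H^*(X)\cong H^*(X')$.
\item[(b)] $G/G_3\cong G'/G'_3$.
\item[(c)] There is an isomorphism $\phi:H/4H\to H'/4H'$ such that
$H_1(K_B)\cong H_1(K'_{B'})$ whenever $B\supset4H$ and $B'\supset4H'$
correspond under $\phi$.
\item[(d)] $H^*(X,\Z/4)\cong H^*(X',\Z/4)$.
\item[(e)] $L'=\pm PLP^\top$, for some signed permutation matrix $P$.
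\end{enumerate}
\end{thm}

\begin{proof}
The subgroup generated by the elements \eqref{eq:ri} does not change when $L$
is replaced by $-L$. So (e)$\Rightarrow$(a)$\Rightarrow$(b), by
\ref{subsec:comm}. Clearly, (b)$\Rightarrow$(c). In what follows, write $R_4$
for $R_{\Z/4}$.

(c)$\Rightarrow$(d). Take $B=\Z m_i+\Z\ell_i+4H$. Modulo $4$, the subgroup
$B\wedge B$ is generated by $r_i\in R$. So $T(B)\otimes\Z/4=C/4C$. Similarly,
$T'(B')\otimes\Z/4$ is the quotient of $C'/4C'$ by the image of $\phi(r_i)$.
By \eqref{eq:KB}, $T(B)\cong T'(B')$. Since $C/4C$ and $C'/4C'$ have the same
order, we get $\phi(r_i)\in R'_4$. Thus $\phi(R_4)\subset R'_4$. Both groups
have order $4^{n-1}$, so they are equal, and (d) follows from \ref{subsec:comm}.

(d)$\Rightarrow$(e). We may assume $n\ge3$. By \ref{subsec:comm}, we may
identify $H/4H$ and $H'/4H'$ with a single module $W$, in such a way that
$R_4=R'_4$. This module has two bases, $\{m_i\}$ and $\{m'_i\}$. Put
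$f=\sum m_i$ and $f'=\sum m'_i$. Let $E$ be the graph in which $i$ and $j$ are
adjacent when $l_{ij}=-1$. Then $l_{ij}\equiv1+2E_{ij}\pmod4$ for $i\ne j$,
and so
\begin{equation}
\label{eq:mod4}
r_i=m_i\wedge f+2\,m_i\wedge\sum_jE_{ij}m_j\qquad\text{in }\Ex^2W.
\end{equation}

The reduction of $R_4$ modulo $2$ is $(W/2W)\wedge f$. As $n\ge3$, the only
non-zero vector of $W/2W$ whose exterior product with this subspace vanishes
is $f$. Hence $f'\equiv f\pmod2$. Reversing the $i^{\text{th}}$ component of the
second link changes $f'$ by $2m'_i$. So, after reorienting that link, we may
assume $f'=f$. Let $E'$ be the graph defined by its new linking matrix.

Let $\tilde V=W/\langle f\rangle$, a free $\Z/4$-module of rank $n-1$, and let
$V=\tilde V/2\tilde V$. The two bases of $W$ project to frames $F$ and $F'$ of
$V$. We view $E$ and $E'$ as graphs on these frames.

By \eqref{eq:mod4}, each $r\in R_4$ is congruent modulo $2$ to $x\wedge f$, for
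a unique $x\in V$. Moreover, the image of $r$ in $\Ex^2\tilde V$ is $2y$, for
a unique $y\in\Ex^2V$. The homomorphism
\[
R_4\to V\oplus\Ex^2V,\qquad r\mapsto(x,y),
\]
depends only on $W$, $R_4$, and $f$. It sends $r_i$ to $(m_i,\delta_E(m_i))$,
so its image is $\{(x,\delta_E(x))\mid x\in V\}$. The same reasoning applies
to $E'$. Therefore $\delta_E=\delta_{E'}$.

By Proposition~\ref{prop:graphs}, $E$ is isomorphic to a switching of $E'$, or
of its complement. In terms of linking matrices, this is (e).
\end{proof}

\subsection{Horizontal arrangements}
A generic affine section of a $2$-arrangement is a configuration of skew lines
in $\R^3$. The arrangement is \emph{horizontal} if, after a rigid isotopy, these
lines lie in distinct parallel planes. Such configurations are also called spindles.
Khashin and Mazurovski\u{\i} proved that two horizontal configurations with
$L'=PLP^\top$ are rigidly isotopic; see \cite[Theorem~3.2]{KM}, and also
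\cite{BG}.

\begin{cor}
For horizontal $2$-arrangements $\A$ and $\A'$, with any number of planes, the
following are equivalent:
\begin{enumerate}
\item[(a)] $H^*(X)\cong H^*(X')$.
\item[(b)] $X$ and $X'$ are homotopy equivalent.
\item[(c)] $\A'$ is rigidly isotopic to $\A$, or to its mirror image.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. The mirror image
of a horizontal arrangement is horizontal, so (a)$\Rightarrow$(c) follows from
Theorem~\ref{thm:class} and the result just quoted.
\end{proof}

Without horizontality, (a)$\Rightarrow$(b) fails for every $n\ge6$, by
\cite[Theorem~1.2]{MShom}.

\subsection{Field coefficients}
For $n\le6$, the numbers $\nu_{3,d}(G/G_3)$ distinguish all the cohomology rings
\cite{MS}. For larger $n$, even all the primes together may fail to do so.

\begin{thm}
\label{thm:fields}
For every $n\ge9$, there are $2$-arrangements $\A_+$ and $\A_-$ of $n$ planes
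in $\R^4$, with complements $X_\pm$ and groups $G_\pm$, such that:
\begin{enumerate}
\item[(a)] $H^*(X_+,\K)\cong H^*(X_-,\K)$ whenever $\K$ is a field, or
$\K=\Z/N$ with $4\nmid N$. In particular, the second nilpotent quotients of
$G_+$ and $G_-$ have the same invariants $\nu_{p,d}$, for all $p$ and $d$.
\item[(b)] $H^*(X_+,\K)\not\cong H^*(X_-,\K)$ for $\K=\Z$ and $\K=\Z/4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I$ and $J$ be the identity and all-ones matrices of size $3$, and put
\[
Q=\begin{pmatrix}J-I&J-2I\\ J-2I&I-J\end{pmatrix}.
\]
This matrix is symmetric, with zero diagonal and all other entries $\pm1$.
It satisfies $Q^2=5$. So the matrices $1\pm Q/\sqrt5$ are positive semidefinite,
of rank $3$. Hence there are unit vectors $u_i,v_i\in\R^3$, $1\le i\le6$, with
\[
u_i\cdot u_j=Q_{ij}/\sqrt5,\qquad v_i\cdot v_j=-Q_{ij}/\sqrt5\qquad(i\ne j).
\]
They span the diagonals of two regular icosahedra.

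The splitting of $\Ex^2\R^4$ into self-dual and anti-self-dual parts identifies
oriented planes with pairs $(u,v)\in S^2\times S^2$. The exterior product of the
planes $(u,v)$ and $(u',v')$ is a positive multiple of $u\cdot u'-v\cdot v'$.
So they are transverse when this number is non-zero, and then its sign is their
linking number.

Let $(k_1,\dots,k_6)=(n-7,2,2,1,1,1)$. For $\epsilon=\pm1$, form $\A_\epsilon$ by
replacing the plane $(u_i,v_i)$ with a cluster of $k_i$ distinct nearby planes.
For $\epsilon=1$, keep $u_i$ fixed and move $v_i$. For $\epsilon=-1$, do the
opposite. Two planes in the same cluster have linking number $\epsilon$.
Two planes in clusters $i\ne j$ have linking number $Q_{ij}$.

(a) Let $a_i$ be the sum of the meridians in the $i^{\text{th}}$ cluster. Let
$S_i$ consist of all but one of those meridians. The elements $a_i$, together
with the sets $S_i$, form a basis of $H$. Let $Q$ act on the span of the $a_i$ by
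$Qa_i=\sum_jQ_{ij}a_j$. For a meridian $m$ in the $i^{\text{th}}$ cluster, the
element \eqref{eq:ri} is $m\wedge(Q+\epsilon)a_i$. The sum of these elements over
the cluster is $a_i\wedge Qa_i$. So $R_\epsilon$ is generated by
\[
a_i\wedge Qa_i\quad\text{and}\quad m\wedge(Q+\epsilon)a_i
\qquad(1\le i\le6,\ m\in S_i).
\]

Define an endomorphism $\psi$ of $H\otimes\Z[\frac12]$ to be $(3-Q)/2$ on the
span of the $a_i$, and the identity on each $S_i$. It is invertible, since
$(3-Q)(3+Q)=4$. Using $Q^2=5$, we compute:
\begin{gather*}
\psi a_i\wedge\psi Qa_i=\tfrac14(3a_i-Qa_i)\wedge(3Qa_i-5a_i)=a_i\wedge Qa_i,\\
\psi(Q+1)a_i=(Q-1)a_i.
\end{gather*}
So $\psi$ carries $R_+$ onto $R_-$ over $\Z[\frac12]$. Over $\Z/2$, the
subgroups $R_+$ and $R_-$ coincide. By \ref{subsec:comm}, the cohomology rings
are isomorphic over any product of a $\Z[\frac12]$-algebra and a $\Z/2$-algebra.
This covers the stated rings $\K$. The assertion about $\nu_{p,d}$ follows from
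Corollary~\ref{cor:count}(b).

(b) Consider the number
\[
\tau=\tfrac16\tr L^3=\sum_{i<j<h}l_{ij}l_{jh}l_{hi}.
\]
By Theorem~\ref{thm:class}, $|\tau|$ is an invariant of the cohomology ring,
over $\Z$ or over $\Z/4$. A triple with at least two planes in the same cluster
contributes $\epsilon$ to $\tau(\A_\epsilon)$. Let $w>0$ be the number of such
triples. The remaining triples contribute
\begin{align*}
\sum_{i<j<h}k_ik_jk_h\,Q_{ij}Q_{jh}Q_{hi}
&=k_1k_2k_3-(k_1k_2+k_1k_3+k_2k_3)+(k_1+k_2+k_3)-1\\
&=(k_1-1)(k_2-1)(k_3-1)=n-8.
\end{align*}
Thus $\tau(\A_\pm)=n-8\pm w$. Since $n-8$ and $w$ are both positive, these two
numbers have different absolute values.
\end{proof}

\end{document}
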